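# Improved Lower Bounds for Strategyproof Location of Three or More Facilities on a Line

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider mechanisms that locate $k$ facilities on the real line, are strategyproof in expectation (SP), and aim to minimize the sum of the agents' distances to their nearest facilities. We show that no SP mechanism has an approximation ratio below $2-4/k$, and that for every $k\ge 3$ the ratio exceeds $1.354$. The largest lower bound we know of in earlier work is $(1+\sqrt2)/2\approx 1.207$. Our bounds hold for arbitrary randomized mechanisms, including those that open facilities at points nobody reported. The main tool is a midpoint argument, in which the incentives of one agent restrict where facilities may be placed near a large group of other agents.

**Keywords:** Facility Location · Strategyproof Mechanisms · Social Cost · Lower Bounds

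## 1 Introduction

In the $k$-facility location problem, a planner chooses $k$ points on a line to serve $n$ agents. Each agent uses the nearest facility and bears a cost equal to the distance to it. The planner wants the total cost to be small, but learns the agents' locations only from their reports and cannot use payments. The planner therefore commits to a strategyproof mechanism, that is, a rule under which no agent benefits from a false report.

The problem models the placement of schools or clinics along a road, and the choice of several versions of a service for users with different needs. Since the work of Procaccia and Tennenholtz [10], it has been a standard test of what can be achieved without money. A mechanism is judged by its approximation ratio, the worst-case ratio of its total cost to the optimal one.

For one facility, the median rule is both strategyproof and optimal [8]. For two facilities, deterministic mechanisms lose a factor linear in $n$, whereas randomized ones lose only a constant [5]. For three or more, no deterministic anonymous mechanism has a bounded ratio [2], so randomization is the natural approach. Yet the known impossibility results for randomized mechanisms on the line are weak, and they do not grow with $k$. This leaves open whether a planner with many facilities can come within about twenty percent of the optimum. We show that this is impossible.

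### 1.1 Related Work

We discuss only work on the sum of costs for identical facilities.

For two facilities, Lu, Wang and Zhou [6] proved a lower bound of $1.045$ for randomized mechanisms on the line. Ma and Peng [7] raised it to $(1+\sqrt2)/2$. We know of no larger bound on the line for any $k$.

As for upper bounds, the Proportional mechanism of Lu, Sun, Wang and Zhu [5] has ratio $4$ for two facilities. On the line, this was improved to $11/3$ by Ma and Peng [7] and to about $3.519$ by Jia [4]. Aziz, Mackenzie and Suzuki [1] obtained a constant ratio for three facilities. For general $k$, the Equal Cost mechanism of Fotakis and Tzamos [3] has ratio at most $n$.

Our proof uses three known ideas. One is that agents at a common location cannot gain by misreporting together [5]. Another is to let an agent claim a facility by reporting a remote point, as in the lower bounds of [6, 7]. The third is to sum incentive constraints along a path of reports, as in Myerson's analysis of auctions [9].

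### 1.2 Our contribution

We improve the lower bound for every $k\ge3$. The new bound is above $1.354$ for three facilities, is above $3/2$ for seven, and tends to $2$ as $k$ grows. It requires no anonymity, invariance or continuity of the mechanism.

The main obstacle is that a mechanism can discourage exaggeration by opening a facility beyond the reported point. This defeats the direct argument based on incentive constraints. We show that such placements are essentially impossible for a group of agents lying between two much larger groups.

We do not determine the optimal ratio for any $k$, and we do not improve the bound for $k=2$.

## 2 Preliminaries

A *profile* $b=(b_1,\dots,b_n)\in\mathbb R^n$ lists the locations of the agents. An *outcome* $F$ is a multiset of $k$ points of $\mathbb R$, called facilities. We write $d(z,F)=\min_{f\in F}|z-f|$ and $t_+=\max\{t,0\}$.

The *social cost* of an outcome and the *optimal cost* of a profile are
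$$
\mathrm{sc}_b(F)=\sum_{i=1}^n d(b_i,F),\qquad \mathrm{opt}_b=\min_F \mathrm{sc}_b(F).
$$

**Definition 1.** A *mechanism* $M$ for $n$ agents assigns to each profile $b$ a probability distribution $M(b)$ over outcomes.

We write $\mathbb E_b$ and $\Pr_b$ for expectation and probability when $F$ is drawn from $M(b)$. The expected cost at a point $z$, which need not be occupied by an agent, is
$$
C_b(z)=\mathbb E_b[d(z,F)].
$$

### 2.1 Properties of mechanisms

**Definition 2.** A mechanism is *strategyproof in expectation* (SP) if $C_b(b_i)\le C_{b'}(b_i)$ whenever $b'$ differs from $b$ only in the report of agent $i$.

**Definition 3.** A mechanism is a *$\rho$-approximation* if $\mathbb E_b[\mathrm{sc}_b(F)]\le\rho\cdot \mathrm{opt}_b$ for every profile $b$.

For a $\rho$-approximation, $C_b(z)$ is finite for all $b$ and $z$, by the triangle inequality.

### 2.2 A known consequence of strategyproofness

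The following fact appears in [5].

**Lemma 1.** *Let $M$ be SP. Suppose that $b'$ is obtained from $b$ by changing the reports of some agents who are all located at $z$ in $b$. Then $C_b(z)\le C_{b'}(z)$.*

*Proof.* Change the reports one at a time. Just before each change, the agent concerned reports $z$. By Definition 2, the change does not decrease the expected cost at $z$. ∎

## 3 Analysis

This section proves our main result.

**Theorem 1.** *Let $k\ge3$ and $N=\lfloor (k-1)/2\rfloor$, and define*
$$
L_k=\max\left\{\frac{2N}{N+1},\;\; 1+\max_{0<y\le1}\left(\frac1y+\frac{e^{2y}-1}{2N}\right)^{-1}\right\}.
$$
*For every $\rho<L_k$ and all sufficiently large $n$, no SP mechanism for $n$ agents and $k$ facilities on the line is a $\rho$-approximation.*

**Remark 1.** Since $N+1\ge k/2$, the first term gives $L_k\ge2-4/k$. Taking $y=4/7$ in the second term gives $L_k>1.354$ for all $k\ge3$.

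Note that $L_k<2$. For the rest of the section, fix $k$ and $\rho\in[1,2]$, and put $\gamma=\rho-1$. Assume that an SP $\rho$-approximation exists for infinitely many values of $n$. Our goal is to show that $\rho\ge L_k$. All limits in $n$ are taken along these values.

The plan is as follows. In Section 3.1 we define profiles in which $k+1$ groups of agents compete for $k$ facilities. Among them are $N$ groups called satellites, and at least one satellite must be served well.

We then move this satellite to within a small distance $s$ of a much larger group. Section 3.2 shows that the mechanism cannot open facilities beyond the satellite. In Section 3.3 we deduce that the satellite must keep a facility with probability of order $s$. That facility is taken from a group that needs it far more, and the resulting loss is comparable to the whole optimal cost.

Section 3.4 estimates how well the satellites are served at the start, and Section 3.5 combines the estimates. Two elementary inequalities about individual outcomes are proved in the appendix.

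### 3.1 The profiles

Let $m=\lfloor n^{1/3}\rfloor$. We divide the agents into $k+1$ groups.

- There are $k-N$ *posts*, located at $0,3,\dots,3(k-N-1)$. Each has at least $m^2$ agents.
- There are $N$ *satellites*, numbered $j=0,\dots,N-1$. Each has exactly $m$ agents. The default location of satellite $j$ is $3j+1$.
- One further agent is the *scout*.

For large $n$ such a division exists, and we fix one. Since $k-N\ge N+1$, both $3j$ and $3j+3$ are posts for every satellite $j$.

**Definition 4.** For $r\in(0,1]$ and $z\in\mathbb R$, let $b[j,r,z]$ be the profile in which satellite $j$ is at $3j+r$, the other satellites are at their default locations, and the scout is at $z$. For $y\in(0,1]$, let $b^y=b[j,1,-ym]$, which does not depend on $j$.

We call the $k$ locations of the posts and satellites the *sites* of the profile. Each site has at least $m$ agents, and any two sites are at distance at least $r$. For an outcome $F$, put
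$$
h(F)=\sum_{\text{posts }p}d(p,F),\qquad H(F)=\sum_{\text{sites }p}d(p,F).
$$

**Observation 1.** *For $y\in(0,1]$ and $b=b[j,r,-ym]$, we have $\mathrm{opt}_b\le ym$ and $\mathbb E_b[h(F)]\le 2/m$.*

Indeed, opening all $k$ sites leaves only the scout with a positive cost, equal to $ym$. The second claim follows because $\mathrm{sc}_b(F)\ge m^2h(F)$ and $\rho y\le2$.

The total expected distance of the satellites to the facilities in $b^y$ is
$$
U(y)=\sum_{j=0}^{N-1}C_{b^y}(3j+1).
$$
We write $\overline U(y)=\limsup_{n\to\infty}U(y)$.

### 3.2 The midpoint argument

Let $x$ be the midpoint between satellite $j$ and the post on its right, and let $\ell$ be its distance to either of them:
$$
x=3j+\frac{3+r}{2},\qquad \ell=\frac{3-r}{2}.
$$
The quantity
$$
g_{j,r}(F)=\big(\ell-d(x,F)\big)_+
$$
measures how far the outcome reaches into the interval between the satellite and that post.

**Lemma 2.** *For $r,y\in(0,1]$ and $b=b[j,r,-ym]$,*
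$$
\mathbb E_b[g_{j,r}(F)]\le\frac{11}{mr}.
$$

The scout could be located at $x$, in which case a truthful report gives her a cost of about $\ell$. Reporting $-ym$ must not lower this cost. On the other hand, the post on her right keeps her distance from rising noticeably above $\ell$. The mechanism therefore cannot offset the outcomes that favour her by outcomes that hurt her.

*Proof.* Let $b'=b[j,r,x]$. Opening all sites shows that $\mathrm{opt}_{b'}\le\ell\le3/2$. Since $\mathrm{sc}_{b'}(F)\ge mH(F)$, we get $\mathbb E_{b'}[H(F)]\le3/m$.

We claim that every outcome satisfies
$$
d(x,F)\ge \ell-\frac{3H(F)}{r}.\tag{1}
$$
If $H(F)\ge r/2$, the right-hand side is at most $0$. If $H(F)<r/2$, no facility is nearest to two different sites. There are $k$ sites and $k$ facilities, so every facility is within distance $H(F)$ of a site. All sites are at distance at least $\ell$ from $x$. Hence $d(x,F)\ge\ell-H(F)$, and (1) follows.

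Taking expectations gives $C_{b'}(x)\ge\ell-9/(mr)$. The profile $b$ arises from $b'$ when the scout misreports, so
$$
C_b(x)\ge C_{b'}(x)\ge\ell-\frac{9}{mr}.
$$

Finally, the post at $3j+3$ gives $d(x,F)\le\ell+h(F)$ for every $F$. Therefore
$$
g_{j,r}(F)\le \ell-d(x,F)+h(F).
$$
By Observation 1, $\mathbb E_b[g_{j,r}(F)]\le 9/(mr)+2/m\le11/(mr)$. ∎

### 3.3 Moving a satellite towards its post

Fix $j$ and $y\in(0,1]$. A member of satellite $j$ who used the point $3j$ would have cost $r$. We define her expected *gain* over this option as
$$
G(r)=r-C_{b[j,r,-ym]}(3j+r).
$$
We will show that, as $r$ decreases, the gain cannot vanish faster than $r^2$. The next lemma compares the gains that one outcome gives to two nearby points.

**Lemma 3.** *Let $0<r'/2\le r<r'\le1$ and $\kappa=(2r-r')/r'$. Every outcome $F$ satisfies*
$$
r-d(3j+r,F)\;\ge\;\kappa\,\big(r'-d(3j+r',F)\big)_+-g_{j,r'}(F)-h(F).
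$$

**Corollary 1.** *For every integer $a\ge2$,*
$$
G(1/a)\ge\frac{G(1)}{a(a+1)}-\frac{13a^3}{m}.
$$

*Proof.* Let $r$, $r'$ and $\kappa$ be as in Lemma 3, and let $b'=b[j,r',-ym]$. The members of satellite $j$, when located at $3j+r$, can all report $3j+r'$. By Lemma 1,
$$
G(r)\ge r-C_{b'}(3j+r).
$$
Take the expectation of the inequality in Lemma 3 under $M(b')$. By Lemma 2 and Observation 1,
$$
G(r)\ge\kappa\,G(r')-\frac{13}{mr'}.\tag{2}
$$

Apply (2) with $r'=i/a^2$ and $r=(i-1)/a^2$, for $i=a+1,\dots,a^2$. Then $\kappa=(i-2)/i\in[0,1]$, and
$$
\prod_{i=a+1}^{a^2}\frac{i-2}{i}=\frac{(a-1)a}{(a^2-1)a^2}=\frac1{a(a+1)}.
$$
There are fewer than $a^2$ steps, and each contributes an error of at most $13a/m$. ∎

The gain of the satellite comes at the expense of the other groups.

**Lemma 4.** *Let $s=1/a$, where $a$ is an integer with $2\le a\le m$, and let $b=b[j,s,-ym]$. For an outcome $F$, put $\sigma(F)=\big(s-d(3j+s,F)\big)_+$. Then*
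$$
\mathrm{sc}_b(F)\ge m\big(s-\sigma(F)\big)+\frac{ym}{s}\,\sigma(F).
$$

Combining the two estimates gives a lower bound on $\gamma$ in terms of the initial profile.

**Corollary 2.** *For every $y\in(0,1]$,*
$$
\gamma\ge y\left(1-\frac{\overline U(y)}{N}\right).
$$

*Proof.* Fix an integer $a>1/y$, and let $s=1/a$. For each large $n$, choose a satellite $j$ with $C_{b^y}(3j+1)\le U(y)/N$. For this satellite, $G(1)\ge1-U(y)/N$.

Let $b=b[j,s,-ym]$. Opening a facility at each of the $k$ groups other than satellite $j$ shows that $\mathrm{opt}_b\le ms$. By Lemma 4,
$$
\rho\, ms\ge ms+m\left(\frac ys-1\right)\mathbb E_b[\sigma(F)].
$$
Since $\mathbb E_b[\sigma(F)]\ge G(s)$ and $y>s$, this gives $\gamma\ge (y-s)\,G(s)/s^2$. By Corollary 1,
$$
\gamma\ge\left(y-\frac1a\right)\frac{a}{a+1}\left(1-\frac{U(y)}N\right)-\frac{13a^5}{m}.
$$
Let $n\to\infty$, and then let $a\to\infty$. ∎

### 3.4 Estimating $\overline U(y)$

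We give two bounds. The first uses only the approximation guarantee, and suffices for large $k$. The second also uses the incentives of the scout, and is stronger for small $k$.

**Lemma 5.** *For every $y\in(0,1]$,*
$$
\overline U(y)\le\min\left\{\rho y,\;\frac{\gamma}{2}\big(e^{2y}-1\big)\right\}.
$$

*Proof.* For $t\in(0,1]$, define
$$
v(t)=\frac{C_{b^t}(-tm)}{m},\qquad w(t)=\rho t-v(t).
$$
The satellites and the scout contribute $mU(t)+mv(t)$ to the expected social cost in $b^t$. By Observation 1, this is at most $\rho tm$. Hence
$$
U(t)\le w(t)\le\rho t,\tag{3}
$$
which proves the first bound.

For the second bound, let $E$ be the event that some facility lies in $(-\infty,-1]$. The sites of $b^t$ are nonnegative and pairwise at distance at least $1$. If $E$ occurs, then either a site is served by that facility, or two sites are served by the same one of the other $k-1$ facilities. In both cases $H(F)\ge1$. By Observation 1 and (3),
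$$
\Pr\nolimits_{b^t}[E]\le\mathbb E_{b^t}[H(F)]\le U(t)+\frac2m\le w(t)+\frac2m.\tag{4}
$$

Now let $1/m\le t<t'=t+\delta\le1$. Every outcome satisfies
$$
d(-tm,F)\le d(-t'm,F)-\delta m+2\delta m\cdot\mathbf 1_E.
$$
On $E$ this is the triangle inequality. Outside $E$ it holds with equality, because all facilities lie to the right of $-tm$. The scout at $-tm$ cannot gain by reporting $-t'm$, so
$$
v(t)\le v(t')-\delta+2\delta\,\Pr\nolimits_{b^{t'}}[E].
$$
Together with (4), this yields
$$
w(t')-w(t)\le\gamma\delta+2\delta\, w(t')+\frac{4\delta}{m},
$$
or equivalently
$$
(1-2\delta)\left(w(t')+\frac\gamma2\right)\le w(t)+\frac\gamma2+\frac{4\delta}{m}.\tag{5}
$$

Fix an integer $T\ge3$ and put $\delta=y/T$. For large $n$ we have $\delta\ge1/m$, so (5) applies to $t=\delta,2\delta,\dots,(T-1)\delta$. By (3), $w(\delta)\le2\delta$. Iterating (5) and letting $n\to\infty$ gives
$$
\overline U(y)+\frac\gamma2\le\left(1-\frac{2y}{T}\right)^{-(T-1)}\left(\frac\gamma2+\frac{2y}{T}\right).
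$$
As $T\to\infty$, the right-hand side tends to $\gamma e^{2y}/2$. ∎

### 3.5 Proof of the main theorem

*Proof of Theorem 1.* Suppose that an SP $\rho$-approximation exists for infinitely many $n$, where $1\le\rho\le2$.

Apply Corollary 2 with $y=1$, together with the first bound of Lemma 5. This gives $\rho-1\ge1-\rho/N$, that is,
$$
\rho\ge\frac{2N}{N+1}.
$$

Next, apply Corollary 2 with any $y\in(0,1]$, together with the second bound of Lemma 5. This gives
$$
\gamma\ge y-\gamma\,\frac{y\,(e^{2y}-1)}{2N},
\qquad\text{that is,}\qquad
\gamma\ge\left(\frac1y+\frac{e^{2y}-1}{2N}\right)^{-1}.
$$

Thus $\rho\ge L_k$. Consequently, for $\rho<L_k$, an SP $\rho$-approximation exists for only finitely many $n$. ∎

## 4 Numerical values

The table lists bounds obtained by substitution into Theorem 1. Decimal values are rounded down.

| Number of facilities $k$ | $N$ | Term used | Lower bound |
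|---|---|---|---|
| 3, 4 | 1 | second, $y=4/7$ | 1.354 |
| 5, 6 | 2 | second, $y=7/10$ | 1.456 |
| 7, 8 | 3 | second, $y=4/5$ | 1.523 |
| 9, 10 | 4 | first | 1.6 |
| 19, 20 | 9 | first | 1.8 |
| 39, 40 | 19 | first | 1.9 |

## 5 Conclusions

We proved that randomized strategyproof location of $k$ facilities on a line loses a factor of at least $2-4/k$ in the social cost, and a factor above $1.354$ for every $k\ge3$. The loss arises because a group with little at stake must still receive a facility occasionally, since otherwise its members would exaggerate their distance from the other agents.

The midpoint argument needs a facility for the satellite and one for each adjacent post, so it does not apply when $k=2$. Improving the bound in that case remains open. For large $k$, it would be interesting to know whether the lower bound on the line can be raised above $2$.

## A Appendix

This appendix proves the two inequalities used in Section 3.3. Both concern a single outcome and do not involve the mechanism. In both proofs we translate the line so that the post $3j$ is at the origin.

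### A.1 Comparing gains at nearby points

*Proof of Lemma 3.* Let $f$ be a facility nearest to $r'$, and put $\sigma=(r'-|f-r'|)_+$. Note that $0\le\kappa\le1$. We need to show that
$$
r-d(r,F)\ge\kappa\sigma-g_{j,r'}(F)-h(F).
$$
There are three cases.

1. Suppose that $f\notin(0,2r')$. Then $\sigma=0$, and the triangle inequality gives
$$
r-d(r,F)\ge-d(0,F)\ge-h(F).
$$

2. Suppose that $0<f\le r'$. Then $\sigma=f$, and
$$
r-d(r,F)\ge r-|f-r|=\min\{f,\,2r-f\}.
$$
We have $f\ge\kappa f$. We also have $2r-f\ge\kappa f$, because $(1+\kappa)f=2rf/r'\le2r$. Hence $r-d(r,F)\ge\kappa\sigma$.

3. Suppose that $r'<f<2r'$, and put $o=f-r'$. Since $r'\le1$, we have $f<2r'\le(3+r')/2$. Thus $f$ lies between the satellite and the midpoint used to define $g_{j,r'}$. The distance from $f$ to that midpoint is $(3-r')/2-o$, so $g_{j,r'}(F)\ge o$. As $\sigma\le r'$,
$$
r-d(r,F)\ge 2r-f=\kappa r'-o\ge\kappa\sigma-g_{j,r'}(F).
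$$

Both $g_{j,r'}(F)$ and $h(F)$ are nonnegative, so the required inequality holds in each case. ∎

### A.2 The cost of serving a satellite

*Proof of Lemma 4.* Write $\sigma=\sigma(F)$, so that $0\le\sigma\le s$. The members of satellite $j$ have total cost $m\,d(s,F)\ge m(s-\sigma)$. It remains to show that the other $k$ groups have total cost at least $ym\sigma/s$.

This is clear if $\sigma=0$. Otherwise, let $f$ be a facility nearest to $s$. Then $0<f<2s\le1$ and $\sigma=\min\{f,2s-f\}\le f$. Assign each of the other $k$ groups to a facility nearest to it. There are three cases.

1. The post at the origin is assigned to $f$. Since $m\ge1/s$ and $y\le1$, its cost is at least
$$
m^2f\ge m^2\sigma\ge \frac{ym\sigma}{s}.
$$

2. Some other group is assigned to $f$. If it is a post or a satellite, it has at least $m$ agents at distance at least $2$ from $f$. If it is the scout, her distance from $f$ is at least $ym$. In either case the cost is at least $ym$.

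3. None of the $k$ groups is assigned to $f$. Then two of them are assigned to the same one of the remaining $k-1$ facilities, so their distances to the outcome sum to at least the distance between them. If neither is the scout, they are at least $1$ apart and each has at least $m$ agents. If one is the scout, they are at least $ym$ apart and each has at least one agent. In either case their total cost is at least $ym$.

Since $\sigma\le s$, we have $ym\ge ym\sigma/s$, which completes the last two cases. ∎
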